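\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\kmax}{k_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Entanglement spectra]{Entanglement spectra of multipartite states:\\ identifiability and its threshold}
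\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The entanglement spectra of a tensor are the squared singular values of all of its flattenings. They classify matrices up to unitary changes of basis, but they are known not to classify tensors of order three. We prove that they do determine a generic tensor of sufficiently large order, up to local unitary transformations and complex conjugation, if the local dimensions are bounded and their geometric mean stays below $4$. The constant $4$ is sharp. In particular, almost every pure state of many qubits or many qutrits is determined by the R\'enyi entropies of its subsystems, whereas this fails for parties of dimension four or more.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{A motivation from quantum information}
A pure state of $n$ parties is a unit vector $\psi$ in
\[
\HH=\CC^{d_1}\otimes\cdots\otimes\CC^{d_n},\qquad d_j\ge2 .
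\]
Two states carry the same entanglement if they lie in the same orbit of the \emph{local unitary group} $\UU=\{U_1\otimes\cdots\otimes U_n : U_j\in\mathrm U(d_j)\}$. For $n=2$ the orbits are classified by the singular value decomposition. For larger $n$ they depend on exponentially many parameters \cite{LP98}, and the known criteria for comparing them \cite{Kra10} work with the coordinates of the states.

The standard way to extract invariants from $\psi$ is to fall back on two parties. A \emph{cut} $S\subset\{1,\dots,n\}$ turns $\psi$ into a matrix $\psi_{(S)}$, its \emph{flattening}, whose rows are indexed by the parties in $S$. The eigenvalues of the \emph{reduced density matrix} $\rho_S=\psi_{(S)}\psi_{(S)}^*$ form the \emph{entanglement spectrum} of the cut. Knowing them is the same as knowing the R\'enyi entropies of the subsystem $S$.

Do the spectra of all cuts together determine the state? For three parties they do not. Kempe \cite{Kem99} found inequivalent states with the same spectra, and Bennett, Popescu, Rohrlich, Smolin, and Thapliyal \cite{BPRST00} discuss another such pair. For three qubits the failure is generic, as one continuous invariant is missing \cite{Sud01}. Examples of this kind motivate the study of multipartite invariants that go beyond the spectra; see \cite{LSYZ26} for a recent instance. However, the number of cuts grows exponentially with $n$, so three parties say little about the general case.

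\subsection*{Geometric setup}
We drop the normalization of $\psi$ and treat the question as an identifiability problem for a real polynomial map. Entrywise conjugation $\psi\mapsto\overline\psi$ preserves all singular values, so the following notion is the strongest one available.

\begin{definition}
Two tensors in $\HH$ are \emph{isospectral} if their flattenings have the same singular values for every cut. A tensor $\psi$ is \emph{spectrally identifiable} if every tensor isospectral with $\psi$ lies in $\UU\psi\cup\UU\overline\psi$.
\end{definition}

In this paper, we determine when a generic tensor of large order is spectrally identifiable. To our knowledge, it was not known for any $n\ge3$ whether the spectra of a generic state of $n$ qubits leave even finitely many orbits.

\begin{remark}
For real tensors and the $n$ cuts with $|S|=1$, Hackbusch and Uschmajew \cite[Problem 1.6]{HU17} asked which tensors have the same singular values, and Seigal \cite{Sei18} gave an answer for the format $2\times2\times2$. A generic state is known to be determined by sufficiently large reduced density \emph{matrices} \cite{LW02,WHG17}. Those results use the eigenvectors, which are not part of our data. An analogous inverse problem for the eigenvalues of local Hamiltonians was studied in \cite{CPR19}.
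\end{remark}

\subsection*{Outline and main contributions}
The main results, Theorem~\ref{thm:main} and Proposition~\ref{prop:count}, can be stated together as follows.

\begin{theorem*}[Spectral identifiability of generic tensors]
Fix $d\ge2$ and $\varepsilon>0$. Let $n$ be sufficiently large, let $2\le d_j\le d$ for all $j$, and let $D=d_1\cdots d_n$.
\begin{enumerate}[nolistsep]
\item[(i)] If $D\le(4-\varepsilon)^n$, then a generic tensor in $\HH$ is spectrally identifiable.
\item[(ii)] If $D\ge4^n$, then a generic tensor in $\HH$ is isospectral with a continuum of pairwise inequivalent tensors.
\end{enumerate}
In particular, for large $n$, a generic tensor in $(\CC^d)^{\otimes n}$ is spectrally identifiable if and only if $d\le3$.
\end{theorem*}

The threshold comes from a count. There are $2^{n-1}$ flattenings up to transposition, each with at most $\sqrt D$ singular values, while there are about $2D$ unknowns. Part (i) says that this count is sharp at the exponential scale.

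In Section~\ref{sec:background}, we describe the differential of the spectral data and prove part (ii).

In Section~\ref{sec:lowrank}, we show that, among sums of up to $\sqrt D/n^3$ product vectors, the spectra generically leave no infinitesimal freedom other than $\UU$. For a bounded number of terms, the purities $\tr\rho_S^2$ suffice. Further terms are then added one at a time.

Section~\ref{sec:local} treats the directions that leave the set of such sums. We construct a sparse tensor with many double singular values, whose splitting under a perturbation detects almost all of these directions. The outcome, Theorem~\ref{thm:local}, is that the spectra are generically injective to first order modulo $\UU$.

In Section~\ref{sec:global}, we pass from this local statement to uniqueness. The local theorem also applies after two parties are merged, so the spectra recognize the motions generated by two-party operators. The Lie brackets of these motions force two isospectral tensors to be equivalent.

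Section~\ref{sec_conclusions} lists the questions that remain.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and call its elements \emph{sites}. For $S\subset[n]$, we put $S^c=[n]\setminus S$, $\HH_S=\bigotimes_{j\in S}\CC^{d_j}$, and $D_S=\dim_\CC\HH_S$. An operator on $\HH_S$ acts on $\HH$ as the identity on the other sites. We denote by $\fu_S$ the anti-Hermitian operators on $\HH_S$, and by $\fl=\sum_j\fu_{\{j\}}$ the Lie algebra of $\UU$.

The standard basis vectors $e_z$ of $\HH$ are indexed by the \emph{words} $z\in\XX=\prod_j\{0,\dots,d_j-1\}$. Distances between words are Hamming distances. For a word $z$ or a product vector $\varphi$, the part on the sites of $S$ is $z_S$ or $\varphi_S$.

Inner products are antilinear in the first argument. Dimensions are real and $\perp$ refers to $\re\langle\cdot,\cdot\rangle$, unless stated otherwise. A property is \emph{generic} if it holds outside a proper real algebraic subset, and hence almost everywhere. We often use that a matrix depending rationally on real parameters has its largest rank generically. Thus one special choice of parameters bounds the generic dimension of its kernel from above.

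\section{Background}\label{sec:background}
We collect the elementary facts about singular values that are needed later.

\subsection{The spectral map}
Two tensors are isospectral if and only if they have the same image under the \emph{spectral map}
\[
F:\psi\longmapsto\bigl(\tr\rho_S^k\bigr)_{S\subset[n],\,1\le k\le D}.
\]
The derivative of $\tr\rho_S^k$ in the direction $\delta$ is $2k\re\langle\delta,\rho_S^{k-1}\psi\rangle$. Consequently,
\[
\KK(\psi):=\ker dF_\psi=\NN(\psi)^\perp,\quad\text{where}\quad
\NN(\psi):=\operatorname{span}_\RR\{f(\rho_S)\psi : S\subset[n],\ f:\RR\to\RR\}.
\]
Since $F$ is $\UU$-invariant, we have $\fl\psi\subset\KK(\psi)$. The next lemma gives the dimension of $\fl\psi$.

\begin{lemma}\label{lem:free}
Let $\emptyset\ne R\subsetneq[n]$ satisfy $D_Rd_j\le\sqrt D$ for all $j\notin R$. For generic $\psi$, the map $B\mapsto B\psi$ is injective on $\fl+\fu_R$.
\end{lemma}
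\begin{proof}
Let $B=B_R+\sum_{j\notin R}B_j$ annihilate $\psi$. Then $[B,\psi\psi^*]=0$, and a partial trace gives $[B_R+B_j,\rho_{R\cup\{j\}}]=0$ for each $j\notin R$. By the bound on $D_Rd_j$, every positive semidefinite matrix occurs as $\rho_{R\cup\{j\}}$. It suffices to find one that commutes with $B_R+B_j$ only if both summands are scalar, because then $B$ is generically a scalar, hence zero.

Take $\Lambda\otimes1+1\otimes\Lambda'+E\otimes E'$ plus a large multiple of the identity. Here $\Lambda,\Lambda'$ are diagonal with distinct real entries, and $E,E'$ have zeros on the diagonal and ones elsewhere. Partial traces show that $B_R$ and $B_j$ are diagonal, with entries $b_x$ and $b'_y$, say. Commuting with $E\otimes E'$ means that $b_x+b'_y=b_{x'}+b'_{y'}$ whenever $x\ne x'$ and $y\ne y'$. Exchanging $y$ and $y'$ shows that $b$ and $b'$ are constant.
\end{proof}

\subsection{Counting parameters}

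\begin{proposition}\label{prop:count}
If $D\ge4^n$, then a generic tensor lies on a manifold of isospectral tensors whose dimension exceeds that of any $\UU$-orbit by at least $\frac32D-\sum_jd_j^2$.
\end{proposition}
\begin{proof}
We have $f(\rho_S)\psi=f(\rho_{S^c})\psi$, and for fixed $S$ these vectors span a space of dimension at most $\min\{D_S,D_{S^c}\}\le\sqrt D$. Hence $\dim\NN(\psi)\le2^{n-1}\sqrt D\le D/2$. Near a generic point $F$ has constant rank, so its fiber is a manifold of dimension at least $\frac32D$. Finally, $\dim\UU\le\sum_jd_j^2$.
\end{proof}

The excess is positive for bounded $d_j$ and large $n$, which proves part (ii) of the main theorem. It is also positive for $(\CC^d)^{\otimes n}$ whenever $d\ge4$ and $n\ge3$.

\subsection{Adding a small term}
Fix $\psi,\Delta\in\HH$ and put $\psi_t=\psi+t\Delta$. A \emph{limit normal} is a vector $\lim_{t\to0^+}v_t$ with $v_t\in\NN(\psi_t)$. Let $\mathcal L$ be the space of limit normals. By compactness of Grassmannians, every real subspace $V\subset\HH$ satisfies
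\begin{equation}\label{eq:limit}
\dim(\KK(\psi_t)\cap V)\le\dim(\mathcal L^\perp\cap V)\qquad\text{for small }t>0 .
\end{equation}
Let $A_S=A_S(\psi)$ denote the orthogonal projector onto $\ker\rho_S\otimes\ker\rho_{S^c}$.

\begin{lemma}\label{lem:limit}
The space $\mathcal L$ contains $\NN(\psi)$ and $A_S\Delta$ for every cut $S$.
\end{lemma}
\begin{proof}
The first statement follows by taking polynomials for $f$. Let $P_t$ and $P'_t$ be the spectral projectors of $\rho_S(\psi_t)$ and $\rho_{S^c}(\psi_t)$ for the eigenvalues that tend to $0$. They are smooth in $t$, and $(P_t\otimes P'_t)\psi_t=P_t\psi_t\in\NN(\psi_t)$. As $P_0$ and $P_0'$ both annihilate $\psi$,
\[
(P_t\otimes P'_t)\psi=\bigl((P_t-P_0)\otimes(P'_t-P'_0)\bigr)\psi=O(t^2).
\]
Therefore $t^{-1}P_t\psi_t$ tends to $(P_0\otimes P'_0)\Delta=A_S\Delta$.
\end{proof}

\section{Tensors of low rank}\label{sec:lowrank}
In this section and the next, we assume that
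\begin{equation}\label{eq:hyp}
2\le d_j\le d,\qquad D\le(4-\varepsilon)^n,\qquad n\text{ is sufficiently large in terms of }d\text{ and }\varepsilon .
\end{equation}
We put $c=2d$, $\kmax=\lfloor\sqrt D/n^3\rfloor$, and $N=1+\sum_j(d_j-1)$.

Let $\Phi=(\varphi_1,\dots,\varphi_k)$ be a tuple of product vectors and let $\psi=\varphi_1+\cdots+\varphi_k$. We write $T_\varphi$ for the tangent space at $\varphi\neq0$ to the cone of product vectors. It has complex dimension $N$. Varying the terms of $\Phi$ moves $\psi$ in the directions of $T_\Phi=T_{\varphi_1}+\cdots+T_{\varphi_k}$. The goal of this section is to bound $\dim(\KK(\psi)\cap T_\Phi)$.

\subsection{Tangent spaces}
We call a cut $S$ \emph{faithful} for $\Phi$ if the families $(\varphi_{l,S})_l$ and $(\varphi_{l,S^c})_l$ are both linearly independent. Then they span the ranges of $\rho_S$ and $\rho_{S^c}$. In particular, $A_S$ depends rationally on $\Phi$ as long as $S$ is faithful. Moreover, $A_ST_\Phi=0$, because varying one factor of $\varphi_l$ leaves $\varphi_{l,S}$ or $\varphi_{l,S^c}$ unchanged.

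\begin{lemma}\label{lem:tangent}
Let $k\le\kmax$ and let $\Phi$ be generic. Then $\dim_\CC T_\Phi=kN$, and $T_\Phi$ is the common kernel of the $A_S$ with $S$ faithful.
\end{lemma}
\begin{proof}
It suffices to find one $\Phi$ for which $\dim_\CC T_\Phi=kN$ and the common kernel has complex dimension at most $kN$.

Match sites of equal dimension into couples, leaving fewer than $d$ single sites. Let $J$ contain one site of each couple, so that $D_J\ge\sqrt D/d^d$. A ball of radius two has at most $n^2d^2$ words. Hence a greedy choice gives a set $C_0$ of $k$ words on $J$ at mutual distance at least $3$. Extend each of them by repeating its symbols on the partner sites and putting $0$ on the single sites. Call the resulting set $C$, and take $\Phi=(e_w)_{w\in C}$. The balls of radius one around $C$ are disjoint, and their basis vectors span $T_\Phi$. Every cut that separates all couples is faithful.

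Let $z$ be at distance at least two from $C$. We find such a cut with $A_Se_z=e_z$, which finishes the proof. Choose $S$ uniformly among the cuts that separate all couples, and let $s$ be the number of couples on which the two symbols of $z$ differ. The word that $S$ reads from the couples is uniform on a binary cube of dimension $s$.

If $s\ge2$, then $C_0$ occupies at most a fraction $1/(s+1)\le1/3$ of this cube, as its balls of radius one are disjoint. If $s\le1$, then the cube contains at most one word of $C_0$. When it contains one, $z$ is nonzero on at least $2-s$ single sites, and $z_S$ agrees with a word of $C$ with probability at most $2^{-s}2^{-(2-s)}=1/4$. In all cases $z_S$ agrees with a word of $C$ with probability less than $1/2$, and the same holds for $z_{S^c}$. For some $S$ neither does, and then $A_Se_z=e_z$.
\end{proof}

\subsection{A bounded number of terms}
The Gram matrix of a family of product vectors is the Hadamard product of the Gram matrices of their factors. We use this to expand the function $S\mapsto\tr\rho_S^2$ into rank-one terms, and we read the factors off from the uniqueness of the expansion. The same technique is used for latent variable models in \cite{AMR09} and for Hadamard products of tensor decompositions in \cite{OV23}, on the basis of Kruskal's theorem \cite{Kru77}. We need only an infinitesimal version, which we prove directly.

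\begin{lemma}\label{lem:base}
If $k=c$ and $\Phi$ is generic, then $\KK(\psi)\cap T_\Phi\subset\fl\psi$.
\end{lemma}
\begin{proof}
Write $\varphi_a=u_{a,1}\otimes\cdots\otimes u_{a,n}$. Let $G_j(a,b)=\langle u_{a,j},u_{b,j}\rangle$ and $G(a,b)=\prod_jG_j(a,b)$. Summing over $\alpha=(a_1,b_1,a_2,b_2)\in[c]^4$, we have
\begin{equation}\label{eq:purity}
\tr\rho_S^2=\sum_\alpha\gamma_\alpha\prod_{j\in S}\tau_{\alpha,j},\qquad
\gamma_\alpha=G(a_1,b_1)G(a_2,b_2),\qquad
\tau_{\alpha,j}=\frac{G_j(a_1,b_2)G_j(a_2,b_1)}{G_j(a_1,b_1)G_j(a_2,b_2)}.
\end{equation}
If $a_1=a_2$ or $b_1=b_2$, then $\tau_{\alpha,j}=1$. We merge all these terms into one. The other $\alpha$ are called \emph{proper}, and we merge each of them with the identical term $(a_2,b_2,a_1,b_1)$.

The $G_j(a,b)$ are pairwise nonproportional irreducible polynomials in the entries of the $u_{a,j}$ and their conjugates. For proper $\alpha$, the fraction $\tau_{\alpha,j}$ is therefore reduced, and its denominator determines the merged term. Hence, for generic $\Phi$ and every $j$, different merged terms have different values $\tau_{\alpha,j}$.

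Regard \eqref{eq:purity} as an identity in $(\CC^2)^{\otimes n}$, in which the term $\alpha$ is a multiple of $\bigotimes_j(1,\tau_{\alpha,j})$. Let $\delta\in\KK(\psi)\cap T_\Phi$ come from a variation $\dot u_{a,j}$ of the factors. Then the derivative of the right-hand side of \eqref{eq:purity} vanishes.

Fix a proper $\alpha$ and a site $j$. For every other merged term $\beta$, reserve two sites $i\ne j$ and contract them with the functionals that annihilate $(1,\tau_{\beta,i})$. This is possible for $n>2c^4$. The derivative of the term $\beta$ disappears, because each of its summands is differentiated at no more than one site. Contracting the site $j$ with the functional that annihilates $(1,\tau_{\alpha,j})$ now gives $\dot\tau_{\alpha,j}=0$. This holds for all $j$, and omitting the last contraction then gives $\dot\gamma_\alpha=0$.

Put $g_j(a,b)=\dot G_j(a,b)/G_j(a,b)$. The equations $\dot\tau_{\alpha,j}=0$ say that $g_j(a,b)$ is a function of $a$ plus a function of $b$. Since $g_j$ is Hermitian, we can write $g_j(a,b)=\overline{s_j(a)}+s_j(b)$. The variation $\dot u_{a,j}-s_j(a)u_{a,j}$ thus preserves $G_j$ to first order. In terms of the matrices $M$ and $M'$ with columns $u_{a,j}$ and $\dot u_{a,j}-s_j(a)u_{a,j}$, this reads $M^*M'+M'^*M=0$. As $M$ has full row rank, $M'$ vanishes on $\ker M$, so $M'=B_jM$ with $B_j$ anti-Hermitian. With $s=\sum_js_j$, we obtain
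\[
\delta=\sum_jB_j\psi+\sum_as(a)\varphi_a .
\]
Finally, $\dot\gamma_\alpha=0$ means that $\overline{s(a_1)}+s(b_1)+\overline{s(a_2)}+s(b_2)=0$ for all proper $\alpha$. Since $c\ge3$, the function $s$ is a purely imaginary constant. Hence $\delta\in\fl\psi$.
\end{proof}

\subsection{More terms}
By Lemma~\ref{lem:limit}, a small additional term $\varphi$ contributes the normals $A_S\varphi$. They determine $\varphi$ to first order, except for its phase.

\begin{lemma}\label{lem:newterm}
Let $c\le k\le\kmax$, and let $\Phi$ and the product vector $\varphi$ be generic. If $\xi\in T_\varphi$ satisfies $\re\langle\xi,A_S\varphi\rangle=0$ for all faithful $S$, then $\xi\in\RR i\varphi$.
\end{lemma}
\begin{proof}
The vector $i\varphi$ always satisfies these equations, so it suffices to treat one choice of $\Phi$ and $\varphi$. Take $\varphi=e_0\otimes\cdots\otimes e_0$. Give $\varphi_l$ the \emph{type} $l$ if $l\le c$, and the type $0$ otherwise. For every type $a$ and every $l\in[c]\setminus\{a\}$, reserve a \emph{marker} site $m(a,l)$. At this site, the terms of type $a$ have the factor $e_1$ and $\varphi_l$ has the factor $e_0$. All other factors of all terms are $e_0+\eta$, with generic vectors $\eta$ orthogonal to $e_0$.

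Fix a site $j$, and let $l\in[c]$ be such that $j$ is not a marker of the form $m(\cdot,l)$ or $m(l,\cdot)$. This excludes at most two values of $l$. Fix a site $j'\ne j$ that is not a marker. Choose $S_0\subset[n]\setminus\{j,j'\}$ such that
\begin{enumerate}[nolistsep]
\item $S_0$ contains every $m(a,l)$ and no $m(l,l')$;
\item for every type $a\ne l$, it omits some marker $m(a,l')\ne j$ with $l'\ne l$;
\item it divides the sites other than $j$, $j'$, and the markers into two parts whose spaces have complex dimension at least $\kmax$.
\end{enumerate}
Condition (2) can be met as $c\ge4$, and (3) can be met as there are only $c^2$ markers. Let $S$ be one of the four cuts with $S_0\subset S\subset S_0\cup\{j,j'\}$. It is faithful by (3).

On $S^c$, every term is orthogonal to $\varphi$. On $S$, every term other than $\varphi_l$ is orthogonal to both $\varphi$ and $\varphi_l$. Writing $\varphi_{l,S}=\bigotimes_{h\in S}(e_0+\eta_h)$ and $\nu_S=\prod_{h\in S}(1+\|\eta_h\|^2)$, we find
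\[
A_S\varphi=(\varphi_S-\nu_S^{-1}\varphi_{l,S})\otimes\varphi_{S^c}.
\]
Write $\xi$ as $\xi_0\varphi$ plus the tensors obtained from $\varphi$ by replacing the factor at a site $h$ by a vector $\xi_h$ orthogonal to $e_0$. The equation for $S$ becomes
\[
(\nu_S-1)\re\xi_0=\sum_{h\in S}\re\langle\xi_h,\eta_h\rangle .
\]
Its alternating sum over the four cuts is $\nu_{S_0}\|\eta_j\|^2\|\eta_{j'}\|^2\re\xi_0=0$. Hence $\re\xi_0=0$, and then $\re\langle\xi_j,\eta_j\rangle=0$. As $l$ varies, we obtain at least $c-2\ge2(d_j-1)$ generic vectors $\eta_j$. They span the complex orthogonal complement of $e_0$ over $\RR$, so $\xi_j=0$.
\end{proof}

\begin{proposition}\label{prop:lowrank}
If $c\le k\le\kmax$ and $\Phi$ is generic, then $\dim(\KK(\psi)\cap T_\Phi)\le\dim\fl$.
\end{proposition}
\begin{proof}
We first show that $\KK(\psi)+T_\Phi\ne\HH$. For generic product vectors $a$ and $b$, and $\emptyset\ne S\ne[n]$, we have
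\[
A_S(a)\,b=(b_S-s\,a_S)\otimes(b_{S^c}-s'a_{S^c})\qquad\text{with }s,s'\ne0 .
\]
The $2^n$ tensors $a_T\otimes b_{T^c}$ are linearly independent, and $a_S\otimes b_{S^c}$ occurs only for the cuts $S$ and $S^c$. Lemma~\ref{lem:limit} and \eqref{eq:limit} give $\dim\NN(a+tb)\ge2^{n-1}-1$ for small $t>0$. The same bound follows for a generic sum of $k\ge2$ terms. It exceeds $\dim T_\Phi\le2N\kmax$ by \eqref{eq:hyp}, which proves the assertion.

We now use induction on $k$, starting from Lemma~\ref{lem:base}. Let $k<\kmax$, and choose first $\Phi$ and then $\varphi$ generically. Product vectors span $\HH$ over $\RR$, so $i\varphi\notin\KK(\psi)+T_\Phi$. Apply \eqref{eq:limit} with $\Delta=\varphi$ and $V=T_\Phi+T_\varphi$.

Let $\delta+\xi\in\mathcal L^\perp$ with $\delta\in T_\Phi$ and $\xi\in T_\varphi$. Since $A_S\delta=0$ for faithful $S$, Lemmas~\ref{lem:limit} and~\ref{lem:newterm} give $\xi\in\RR i\varphi$. As $\delta+\xi\in\KK(\psi)$, the choice of $\varphi$ forces $\xi=0$. Therefore
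\[
\dim(\KK(\psi+t\varphi)\cap V)\le\dim(\KK(\psi)\cap T_\Phi)\le\dim\fl
\]
for small $t>0$. The space $V$ is the tangent space of the tuple $(\Phi,t\varphi)$, and it has the largest possible dimension by Lemma~\ref{lem:tangent}. So the bound holds for generic tuples of length $k+1$.
\end{proof}

\section{Local identifiability}\label{sec:local}
It remains to control the directions outside $T_\Phi$. We first make the kernel much smaller than $\kmax$, using far fewer than $\kmax$ terms. Each further term then removes at least one dimension, until the kernel lies in $T_\Phi$.

Fix $q\in(0,\frac12)$ and $\theta\in(0,\frac14)$ such that $(2-q)e^{-\theta}>\sqrt{4-\varepsilon}$, and put
\[
r=\bigl\lceil\sqrt D\,e^{-\theta n}\bigr\rceil,\qquad p=\frac{(2-q)^n}{D},\qquad\mu=pr,\qquad q'=\frac q{2-q}\le\frac13 .
\]
By \eqref{eq:hyp}, the number $\mu$ grows exponentially with $n$.

\subsection{Clean corners}

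\begin{definition}
A \emph{marked pair} consists of two words $x,y\in\XX$ and a subset $I^+$ of $I=\{j:x_j=y_j\}$. Its \emph{corners} are the words $z$ with $z_j\in\{x_j,y_j\}$ for all $j$. The \emph{opposite} corner $z'$ is defined by $\{z_j,z'_j\}=\{x_j,y_j\}$, and the cut of $z$ is $S(z)=I^+\cup\{j\notin I:z_j=x_j\}$. The \emph{sides} of $z$ are the four sets $S(z)$, $S(z)^c$, $S(z')$, $S(z')^c$.

Given a list of marked pairs, a corner $z$ of one of them is \emph{clean} if, for each of its sides $T$, we have $x_T\ne y_T$ and no word $w$ of another pair satisfies $w_T\in\{x_T,y_T\}$.
\end{definition}

Note that $z$ is clean if and only if $z'$ is, and that $\{x_T,y_T\}=\{z_T,z'_T\}$ for every side $T$. In the flattening along $S(z)$, the words $x$ and $y$ are the diagonal positions of a $2\times2$ submatrix, and $z$ and $z'$ are its off-diagonal positions.

The next proof uses two tail bounds. The first is the matrix Chernoff inequality \cite[Theorem 1.1]{Tro12}. Let $Q_k$ be independent positive semidefinite $D\times D$ matrices of norm at most $L$, and let $\lambda$ be the least eigenvalue of $\sum\mathbb EQ_k$. Then
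\begin{equation}\label{eq:tropp}
\Pr\Bigl[\lambda_{\min}\Bigl(\sum Q_k\Bigr)\le\lambda/2\Bigr]\le De^{-\lambda/(8L)} .
\end{equation}
For the second, let $X_k\in[0,1]$ be adapted to a filtration, with conditional means $p_k$. Then $\exp(\sum X_k-2\sum p_k)$ has expectation at most $1$, because $e^X\le1+2X$ on $[0,1]$. Hence
\begin{equation}\label{eq:mart}
\Pr\Bigl[\sum X_k\ge a\text{ and }\sum p_k\le b\Bigr]\le e^{2b-a}.
\end{equation}

\begin{lemma}\label{lem:corners}
There are $2r$ marked pairs, divided into two classes, and a set $Z\subset\XX$ that contains all their words and has $|Z|\le4re^{\theta n/2}$, with the following property for either class. If $v\in\RR^\XX$ vanishes on $Z$ and $v_z+v_{z'}=0$ for all clean corners $z$ of the pairs in that class, then $v=0$.
\end{lemma}
\begin{proof}
Choose $2r$ marked pairs independently, $r$ for each class. The word $x$ is uniform. Independently at each site, $y_j=x_j$ with probability $q$, and otherwise $y_j$ is uniform among the other symbols. The set $I^+$ is a uniform subset of $I$.

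A fixed word $z$ is a corner of such a pair with probability $p$. Conditionally on this event, the sites are still independent. We have $z'_j=z_j$ with probability $q'$, and otherwise $z'_j$ is uniform among the other symbols. Each side of $z$ is a uniform subset of $[n]$, independent of $z'$.

Fix $\kappa>0$, depending only on $d$ and $\theta$, such that a ball of radius $\kappa n$ has at most $e^{\theta n/2}$ words. Let $Z$ be the union of these balls around the $4r$ chosen words.

For the $k$th pair, consider the quadratic form $Q_k(v)=\sum_z(v_z+v_{z'})^2$, summed over all of its corners. Its norm is at most $4$, and $\mathbb EQ_k=2p(1+P)$, where $P=\bigotimes_jP_j$ is the symmetric transition matrix of $z\mapsto z'$. The eigenvalues of $P_j$ are $1$ and $q'-(1-q')/(d_j-1)$, and the latter has modulus at most $1-2q'$. Thus the least eigenvalue of $\mathbb EQ_k$ is at least $4q'p$. By \eqref{eq:tropp}, with probability tending to one, both classes satisfy
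\begin{equation}\label{eq:gap}
\sum_{k\text{ in the class}}Q_k(v)\ge2q'\mu\|v\|^2\qquad\text{for all }v\in\RR^\XX.
\end{equation}
Let $m(z)$ be the number of pairs that have $z$ as a corner which is not clean. The following claim is proved below.

\begin{claim}\label{claim:dirty}
With probability tending to one, $m(z)<q'\mu/2$ for all $z\notin Z$.
\end{claim}

Fix an outcome for which both \eqref{eq:gap} and the claim hold, and let $v$ be as in the lemma. Only the corners that are not clean contribute to the left-hand side of \eqref{eq:gap}. They are closed under $z\mapsto z'$, so their contribution is at most $4\sum_zm(z)v_z^2$. If $v\ne0$, this is smaller than $2q'\mu\|v\|^2$, which contradicts \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:dirty}]
Fix $z$. All estimates below are uniform in $z$. Call $z$ a \emph{regular} corner of a pair if each of its sides $T$ satisfies $T\not\subset I$ and $D_T\ge\sqrt D\,e^{-\theta n/2}$. Given that $z$ is a corner, it is regular with probability $1-o(1)$. Indeed, $T\subset I$ has probability $(\frac{1+q'}2)^n$, and $\log D_T$ has mean $\frac12\log D$ and variance $O(n)$.

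Say that a word $w$ \emph{blocks} a regular corner $z$ if $w_T\in\{z_T,z'_T\}$ for one of its sides. Let $h(w)$ be the probability that $z$ is regular and blocked by $w$, given that $z$ is a corner of a random pair. For uniform $w$, the mean of $h(w)$ is at most $8e^{\theta n/2}/\sqrt D$. If $w$ is \emph{far}, meaning at distance more than $\kappa n$ from $z$, then
\[
h(w)\le4\cdot2^{-\kappa n}+4(1-q'/2)^n=:h_0 .
\]
Here the first term accounts for $w_T=z_T$. The second accounts for $w_T=z'_T$, and uses $\Pr[z'_j=w_j]\le1-q'$.

Let $Y$ be the sum of $h(w)$ over the far words among the $4r$ chosen ones. It is a sum of $2r$ independent variables in $[0,2h_0]$, and $\mathbb EY\le32re^{\theta n/2}/\sqrt D=o(1)$. Applying \eqref{eq:mart} to $Y/(2h_0)$ shows that $Y\ge q'/100$ has doubly exponentially small probability.

Reveal the pairs in order. Let $X_k$ indicate that $z$ is a corner of the $k$th pair which is either not regular, or is blocked by a far word of an earlier pair. Its conditional mean is at most $p(o(1)+Y)$. If $Y<q'/100$, then these means add up to at most $q'\mu/25$. By \eqref{eq:mart},
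\[
\Pr\Bigl[\sum X_k\ge q'\mu/4\text{ and }Y<q'/100\Bigr]\le e^{-q'\mu/6}.
\]
The same bound holds if the pairs are revealed in the reverse order. If $z\notin Z$, then all chosen words are far, so $m(z)$ is at most the total of the two sums. All failure probabilities are doubly exponentially small, and a union bound over the $D$ words $z$ completes the proof.
\end{proof}

\subsection{The kernel of the spectral map}

\begin{proposition}\label{prop:small}
A generic sum $\psi$ of $4r+1$ product vectors satisfies $\dim\KK(\psi)\le8re^{\theta n/2}$.
\end{proposition}
\begin{proof}
Take the pairs $(x_k,y_k)$ and the set $Z$ from Lemma~\ref{lem:corners}. Put $\omega_k=1$ on the first class and $\omega_k=i$ on the second, and let
\[
\psi=\sum_{k=1}^{2r}\sigma_k(e_{x_k}+\omega_ke_{y_k}),\qquad\Delta=\sum_{z\in\XX}e_z,
\]
with generic $\sigma_k>0$. As $\Delta$ is a product vector, $\psi_t=\psi+t\Delta$ is a sum of $4r+1$ product vectors.

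Let $z$ be a clean corner of the $k$th pair and let $S=S(z)$. We drop the index $k$. The flattening $M=\psi_{(S)}$ is the direct sum of the block $\sigma W$, where $W=\operatorname{diag}(1,\omega)$, and a matrix that does not involve $\sigma$. By genericity, $\sigma^2$ is an eigenvalue of $\rho_S$ of multiplicity exactly two. Let $P$ be its spectral projector.

Let $f(\lambda)=\lambda-\sigma^2$ near $\sigma^2$, and let $f=0$ near the other eigenvalues. Then $f(\rho_S(\psi_t))=tP\dot\rho_SP+O(t^2)$, where $\dot\rho_S=\Delta_{(S)}M^*+M\Delta_{(S)}^*$. Hence $t^{-1}f(\rho_S(\psi_t))\psi_t$ converges to the tensor supported on the $2\times2$ block that equals $\sigma^2(J+WJW)$ there, with $J$ the matrix of ones. In other words,
\[
2e_x+(1+\omega^2)e_y+(1+\omega)(e_z+e_{z'})\in\mathcal L .
\]
Suppose that $\delta\in\mathcal L^\perp$ vanishes on $Z$. For either class, $v=\re\bigl((1+\overline\omega)\delta\bigr)$ satisfies the hypotheses of Lemma~\ref{lem:corners}, so it is zero. The two classes together give $\delta=0$. Hence $\dim\mathcal L^\perp\le2|Z|$, and \eqref{eq:limit} concludes the proof.
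\end{proof}

\begin{theorem}\label{thm:local}
Assume \eqref{eq:hyp}. Then $\KK(\psi)=\fl\psi$ for generic $\psi\in\HH$.
\end{theorem}
\begin{proof}
Let $u_k$ be the dimension of $\KK(\psi)$ for a generic sum $\psi$ of $k$ product vectors. The sequence $(u_k)$ is nonincreasing. By Proposition~\ref{prop:small}, both $4r+1$ and $u_{4r+1}$ are $O(\sqrt D\,e^{-\theta n/2})$, which is $o(\kmax)$. So there is a $k$ with $c\le k<\kmax$ and $u_{k+1}=u_k$.

Let $\Phi$ be generic of length $k$. For every product vector $\varphi$, Lemma~\ref{lem:limit} and \eqref{eq:limit} give
\[
u_{k+1}\le\dim\{\delta\in\KK(\psi):\re\langle A_S\delta,\varphi\rangle=0\text{ for all }S\}\le u_k .
\]
Equality holds throughout, so $A_S\delta=0$ for all $\delta\in\KK(\psi)$ and all $S$. By Lemma~\ref{lem:tangent}, $\KK(\psi)\subset T_\Phi$, and Proposition~\ref{prop:lowrank} yields $\dim\KK(\psi)\le\dim\fl$. This bound passes to generic $\psi\in\HH$. For those, the subspace $\fl\psi\subset\KK(\psi)$ has dimension $\dim\fl$ by Lemma~\ref{lem:free}.
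\end{proof}

\section{From local to global identifiability}\label{sec:global}
For secant varieties, local identifiability with some room to spare often implies uniqueness; see \cite{MM24}. We prove a statement in the same spirit by a different argument. Here the spare room is the possibility of merging two sites.

For nonempty $Q\subset[n]$, let $W_Q$ be the real span of the operators $i^{|Q|-1}\bigotimes_{j\in Q}B_j$ with $B_j\in\su(d_j)$. Then $\su(\HH)=\bigoplus_QW_Q$. If $Q$ and $Q'$ share exactly one site, then the bracket of two such operators is formed at that site, so $[W_Q,W_{Q'}]$ spans $W_{Q\cup Q'}$. Moreover, as $B''$ runs through an orthonormal basis of $\su(d_k)$, the sum of the brackets $[iB\otimes B'',iB'\otimes B'']$ is a nonzero multiple of $[B,B']\otimes1$. It follows that, for $|Q|\ge2$, the spaces $W_R$ with $R\subset Q$ and $|R|=2$ generate the Lie algebra $\su(\HH_Q)$.

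\begin{proposition}\label{prop:rigid}
Let $n\ge4$, and assume that a generic $\psi\in\HH$ has the following properties:
\begin{enumerate}[nolistsep]
\item[(a)] $\KK(\psi)=\fl\psi$;
\item[(b)] if $|R|=2$, then the differentials of the coordinates of $F$ whose cut does not separate $R$ have the common kernel $(\fl+\fu_R)\psi$;
\item[(c)] if $|R|\le4$, then $B\mapsto B\psi$ is injective on $\fl+\fu_R$.
\end{enumerate}
Then a generic tensor in $\HH$ is spectrally identifiable.
\end{proposition}
\begin{proof}
The three properties are conditions of maximal rank. They define an open, dense, $\UU$-invariant, semialgebraic set $\Omega$, on which $F$ has constant rank $\varrho=2D-\dim\fl$.

We first check that the whole fiber through a generic tensor lies in $\Omega$. The invariant polynomials of the compact group $\UU$ are finitely generated and separate orbits \cite{PS85}. So $F$ factors polynomially through a polynomial map $\pi$ whose fibers are the orbits. The set $\pi(\Omega)$ has dimension $\varrho$, and $\pi(\HH\setminus\Omega)$ lies in its closure but is disjoint from it. For a nonempty semialgebraic set $A$, we have $\dim(\overline A\setminus A)<\dim A$ \cite[Proposition 2.8.13]{BCR98}. Hence $\dim F(\HH\setminus\Omega)<\varrho$.

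Let $Y$ consist of the points outside the closure of $F(\HH\setminus\Omega)$ near which $F(\HH)$ is a smooth manifold of dimension $\varrho$. The rest of $F(\HH)$ has smaller dimension, so a generic tensor lies in the open set $F^{-1}(Y)\subset\Omega$. The map $F:F^{-1}(Y)\to Y$ is a submersion, and therefore
\[
\mathcal P=\{(\psi,\phi):F(\psi)=F(\phi)\in Y\}
\]
is a manifold. We show that $\phi\in\UU\psi\cup\UU\overline\psi$ for every $(\psi,\phi)\in\mathcal P$.

Put $\beta_\psi(B)=dF_\psi(B\psi)$. The vector $(B\psi,B'\phi)$ is tangent to $\mathcal P$ if and only if $\beta_\psi(B)=\beta_\phi(B')$. By (a) and (c),
\begin{equation}\label{eq:inj}
\beta_\psi\text{ and }\beta_\phi\text{ are injective on }\bigoplus_{Q\subset R,\ |Q|\ge2}W_Q\quad\text{whenever }|R|\le4 .
\end{equation}
Let $|R|=2$. By (b), the space $\beta_\psi(W_R)$ consists of the tangent vectors of $Y$ at $F(\psi)$ whose coordinates vanish for all cuts that do not separate $R$. This description depends only on $F(\psi)$, so it also gives $\beta_\phi(W_R)$. Hence there is an invertible linear map $\Theta_R:W_R\to W_R$, depending smoothly on the point of $\mathcal P$, with $\beta_\psi(B)=\beta_\phi(\Theta_RB)$. Each $B\in W_R$ thus defines a vector field
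\[
\xi_B=\bigl(B\psi,(\Theta_RB)\phi\bigr)
\]
on $\mathcal P$. We postpone the proof of the next claim.

\begin{claim}\label{claim:const}
Every $\Theta_{R'}$ with $|R'|=2$ is constant along every $\xi_B$.
\end{claim}

Fix $(\psi,\phi)\in\mathcal P$, and evaluate all $\Theta_R$ at this point. By the claim, the flow of $\xi_B$ is given for small times by $(e^{tB}\psi,e^{t\Theta_RB}\phi)$, and it ends at a point with the same maps $\Theta_{R'}$. Let $\mathfrak h\subset\su(\HH)\oplus\su(\HH)$ be the Lie algebra generated by all $(B,\Theta_RB)$. Composing flows, and using analyticity in the times, we obtain
\begin{equation}\label{eq:group}
F(g\psi)=F(g'\phi)\qquad\text{for all }(g,g')\text{ in the connected group with Lie algebra }\mathfrak h .
\end{equation}
Both projections of $\mathfrak h$ are onto, and $\su(\HH)$ is simple. So $\mathfrak h$ is either the whole direct sum or the graph of an automorphism $\Theta$. In the first case, \eqref{eq:group} would make $F$ constant on a sphere, which is false.

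Every automorphism of $\su(\HH)$ has the form $B\mapsto UBU^*$ or $B\mapsto U\overline BU^*$ with $U$ unitary. Since $\Theta$ and complex conjugation both preserve each $W_R$, conjugation by $U$ preserves the associative algebra $\operatorname{End}(\HH_R)$ that $W_R$ generates. By taking intersections, it preserves each $\operatorname{End}(\HH_{\{j\}})$, where it acts as conjugation by some unitary $U_j$. Hence $U$ is a scalar multiple of $U_1\otimes\cdots\otimes U_n$, that is, $U\in\UU$. Replacing $\phi$ by $U^*\phi$ or its conjugate, we turn \eqref{eq:group} into
\[
F(g\psi)=F(g\phi)\qquad\text{for all }g\in\mathrm{SU}(\HH).
\]
If $\phi$ were not proportional to $\psi$, we could choose $g$ such that $g\psi$ is a multiple of $e_{0\cdots0}$ and
\[
g\phi=a\,e_{0\cdots0}+b\,(e_{11000\cdots0}+e_{00110\cdots0}),\qquad b\ne0 .
\]
Their flattenings along $\{1\}$ would have ranks one and two, a contradiction. So $\phi$ is proportional to $\psi$. The norms are equal, and hence $\phi\in\UU\psi$.
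\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:const}]
Let $B\in W_R$ and $C\in W_{R'}$, and abbreviate $B'=\Theta_RB$ and $C'=\Theta_{R'}C$. The Lie bracket of $\xi_B$ and $\xi_C$ is tangent to $\mathcal P$. This means that
\begin{equation}\label{eq:bracket}
\beta_\psi([C,B])=\beta_\phi\bigl([C',B']+\xi_B(C')-\xi_C(B')\bigr),
\end{equation}
where $\xi_B(C')\in W_{R'}$ and $\xi_C(B')\in W_R$ are directional derivatives. We distinguish three cases.

If $R$ and $R'$ are disjoint, then both commutators vanish, and \eqref{eq:inj} gives $\xi_B(C')=0$.

Next, let $R=\{j,k\}$, $R'=\{k,l\}$, and $Q=\{j,k,l\}$. The commutators $[C,B]$ span $W_Q$. By \eqref{eq:bracket}, every $E\in W_Q$ therefore satisfies $\beta_\psi(E)=\beta_\phi(E')$ for some
\[
E'\in W_Q\oplus W_{\{j,k\}}\oplus W_{\{k,l\}} .
\]
The same argument applies with $j$ or $l$ as the shared site, and by \eqref{eq:inj} it yields the same $E'$. None of the three two-element subsets of $Q$ occurs in all three versions, so $E'\in W_Q$. We write $E'=\Theta_QE$. Comparing components in \eqref{eq:bracket} now gives $\xi_B(C')=0$ and
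\begin{equation}\label{eq:hom}
\Theta_Q[C,B]=[\Theta_{R'}C,\Theta_RB].
\end{equation}

Finally, we show that $\Theta_R$ itself is constant along $\xi_B$. Keep $R=\{j,k\}$ and choose a third site $l$. By \eqref{eq:hom} with $l$ as the shared site, $\Theta_Q$ is determined by $\Theta_{\{j,l\}}$ and $\Theta_{\{k,l\}}$. These are constant along $\xi_B$ by the previous case, and so is $\Theta_Q$. Now differentiate \eqref{eq:hom} along $\xi_B$, with $k$ as the shared site and an arbitrary $B_0\in W_R$ in place of $B$. We find that $\xi_B(\Theta_RB_0)\in W_R$ commutes with all of $W_{\{k,l\}}$. It is zero, because $\su(d_k)$ has trivial center.
\end{proof}

Part (i) of the main theorem now follows.

\begin{theorem}\label{thm:main}
For every $d\ge2$ and $\varepsilon>0$, there is an $n_0$ with the following property. If $n\ge n_0$, $2\le d_j\le d$ for all $j$, and $d_1\cdots d_n\le(4-\varepsilon)^n$, then a generic tensor in $\CC^{d_1}\otimes\cdots\otimes\CC^{d_n}$ is spectrally identifiable.
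\end{theorem}
\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:rigid}. Property (a) is Theorem~\ref{thm:local}, and (c) is Lemma~\ref{lem:free}. For (b), merge the two sites of $R$ into one. The new format has $n-1$ sites of dimension at most $d^2$, and $D\le(4-\varepsilon/2)^{n-1}$ for large $n$. Its cuts are those that do not separate $R$, and the Lie algebra of its local unitary group is $\fl+\fu_R$. So (b) is Theorem~\ref{thm:local} for this format.
\end{proof}

The R\'enyi entropy of order $k$ of a subsystem $S$ is $(1-k)^{-1}\log\tr\rho_S^k$. Since $F$ is homogeneous in each coordinate, we obtain the following statement about unit vectors.

\begin{corollary}
Let $d\in\{2,3\}$ and let $n$ be sufficiently large. For almost every pure state $\psi\in(\CC^d)^{\otimes n}$, the pure states that share with $\psi$ all R\'enyi entropies of integer order $k\ge2$ of all subsystems are exactly those in $\UU\psi\cup\UU\overline\psi$.
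\end{corollary}

\section{Conclusions}\label{sec_conclusions}
The singular values of the flattenings of a tensor miss continuous invariants when the order is three. Theorem~\ref{thm:main} shows that, for many parties of small dimension, they generically miss nothing except complex conjugation. Every real or complex quantity that is invariant under $\UU$ and under conjugation of the state is then almost everywhere a function of the entanglement spectra. By Proposition~\ref{prop:count}, this stops being true when the geometric mean of the local dimensions reaches $4$.

The value of $n_0$ that results from our proof is large, and we did not try to reduce it. For $n=3,4,5$ qubits, the spectra supply at most $4$, $14$, and $36$ parameters, while the orbit space has dimension at least $6$, $19$, and $48$. The count first allows identifiability at $n=6$ for qubits and at $n=18$ for qutrits. We do not know whether these are the true thresholds. For any fixed format, the hypotheses of Proposition~\ref{prop:rigid} are rank conditions that can be tested at a single point.

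Our arguments use complex phases in several places, so the corresponding question for real tensors and orthogonal groups remains open. We also have no efficient algorithm for recovering a state from its spectra, and no bound on the condition number of this problem.

\end{document}
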